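\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MS}{\mathcal{M}_{sym}^{d\times d}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cx}{\le_{cx}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal matrix Bernstein inequalities]{Optimal matrix Bernstein inequalities and convex comparison for dependent binary random variables}
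\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczak and Kavvadias proved a matrix Bernstein inequality for homogeneous $\ell_\infty$-independent binary vectors, in which the independence parameter enters quadratically. We obtain the optimal, linear dependence, and show that the subgaussian term is governed by the smaller spectral independence parameter. We also dominate such vectors in the convex order by a weighted sample with replacement, which yields estimates in every Banach space.

We then remove $\ell_\infty$-independence in several cases. Spectral independence alone suffices for commuting coefficients. For spread vectors, the scalar Bernstein inequality implies the matrix one. In particular, the matrix Bernstein inequality holds for all negatively associated binary vectors.
\end{abstract}

\maketitle

\section{Introduction}

The matrix Bernstein inequality, in the form given by Tropp \cite{Tr}, bounds the norm of a sum of independent random matrices by a matrix variance and a uniform bound on the summands. Random spanning trees, bases of matroids and spin systems lead to sums $Z=\sum_iX_iA_i$ in which the matrices $A_i$ are deterministic but the binary variables $X_i$ are dependent.

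Matrix Chernoff bounds for such sums were proved by Harvey and Olver \cite{HO} for pipage rounding and by Kyng and Song \cite{KS} for Strong Rayleigh measures. Kaufman, Kyng and Sold\`a \cite{KKS} treated homogeneous vectors which are $\ell_\infty$-independent with a parameter $D$. For this class, Adamczak and Kavvadias \cite[Theorem 3.1]{AK} established the Bernstein inequality
\begin{equation}\label{eq:AK}
\p(\|Z-\E Z\|\ge t)\le 2d\exp\Big(-\frac1{CD^2}\min\Big(\frac{t^2}{\sigma^2},\frac tR\Big)\Big),
\end{equation}
where $\sigma^2=\|\sum_i\E X_iA_i^2\|$ and $R=\max_i\|A_i\|$. Recently Ercan \cite{Er} proved matrix Chernoff and Bernstein bounds for all Lorentzian laws. In our terminology these are spectrally independent with the extreme parameter $\eta=1$. For general $D$ we know of no improvement of \eqref{eq:AK}.

Our first result (Theorem \ref{thm:main}) replaces the right-hand side of \eqref{eq:AK} by
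\[
2d\exp\Big(-\frac{t^2}{56\eta\sigma^2+84DRt}\Big),
\]
where $\eta\le D$ is the spectral independence parameter. In terms of $D$, each summand of the denominator is optimal up to a constant (Proposition \ref{prop:sharp}). The proof applies the induction of \cite{KKS,AK} to a random sample of about $k/\eta$ of the $k$ nonzero coordinates, and recovers the whole sum by Jensen's inequality. The linear dependence on $D$ is not special to matrices. Theorem \ref{thm:replacement} compares $X$, for all convex functions, with about $k/D$ independent draws, in the spirit of Hoeffding's theorem on sampling without replacement \cite{Ho}.

One would like to remove $D$ altogether and assume only spectral independence. We do this for commuting matrices (Theorem \ref{thm:spectral}). For arbitrary matrices we do it under an upper bound on joint inclusion probabilities (Corollary \ref{cor:spectral}). The latter result comes from a general transfer principle (Theorem \ref{thm:transfer}), which also covers negative association (Corollary \ref{cor:NA}). \emph{We do not settle the general noncommutative case under spectral independence alone}; see Remark \ref{re:open}.

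Section \ref{sec:notation} contains the definitions, Section \ref{sec:results} the statements, and Section \ref{sec:proofs} the proofs.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Basic notation}
We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ for the standard basis of $\R^n$. The space $\MS$ of real symmetric $d\times d$ matrices carries the operator norm $\|\cdot\|$ and the semidefinite order $\preceq$. The letters $C,L$ denote universal constants.

Throughout, $X$ is a random vector in $\{0,1\}^n$ with mean $p$. It is \emph{$k$-homogeneous} if $\sum_iX_i=k\ge1$ almost surely. Given $A_1,\dots,A_n\in\MS$, not all zero, we put
\[
Z=\sum_{i}X_iA_i,\qquad \Sigma=\sum_{i}p_iA_i^2,\qquad \sigma^2=\|\Sigma\|,\qquad R=\max_i\|A_i\|.
\]
We write $U\cx W$ if $\E f(U)\le\E f(W)$ for every convex $f\colon\R^n\to\R$.

\subsection{Assumptions on random vectors}
Call $\Lambda\subseteq[n]$ \emph{admissible} if the event $\{X_i=1\text{ for all }i\in\Lambda\}$ has positive probability. A superscript $\Lambda$ denotes conditioning on this event. The influence matrix is
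\[
\I^\Lambda(i,j)=p_j^{\Lambda\cup\{i\}}-p_j^\Lambda\quad\text{if }p_i^\Lambda>0,
\]
and its other rows are zero. Thus
\begin{equation}\label{eq:cov}
p_i^\Lambda\,\I^\Lambda(i,j)=\Cov^\Lambda(X_i,X_j).
\end{equation}

\begin{defi}
Let $D,\eta\ge1$. The vector $X$ is \emph{$\ell_\infty$-independent} with parameter $D$ if $\sum_j|\I^\Lambda(i,j)|\le D$ for all $i$ and all admissible $\Lambda$. It is \emph{spectrally independent} with parameter $\eta$ if for all admissible $\Lambda$ and all $a\in\R^n$,
\[
\Var^\Lambda\langle a,X\rangle\le\eta\sum_ip_i^\Lambda a_i^2 .
\]
\end{defi}

The first notion is from \cite{KKS}. The second is a one-sided form of the notion introduced in \cite{ALO}. By \eqref{eq:cov} and $2|a_ia_j|\le a_i^2+a_j^2$, the first implies the second with $\eta=D$. The normalization $D\ge1$ is automatic for nondeterministic homogeneous vectors \cite{AK}.

In the \emph{two-sided} versions one conditions on arbitrary values of a set of coordinates. Under each such conditioning one requires, respectively,
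\[
\sum_j\big|\E(X_j|X_i=1)-\E(X_j|X_i=0)\big|\le D,\qquad \Var\langle a,X\rangle\le\eta\sum_ia_i^2\Var X_i,
\]
the first for each nonconstant $X_i$. Again $\eta=D$ is allowed.

\begin{defi}
Let $w\in[0,\infty)^n$. The vector $X$ is \emph{$w$-spread} if for every $\Lambda\subseteq[n]$,
\[
\p(X_i=1\text{ for all }i\in\Lambda)\le\prod_{i\in\Lambda}w_i .
\]
It is \emph{negatively cylinder dependent} if $X$ is $p$-spread and $\mathbf 1-X$ is $(\mathbf 1-p)$-spread.
\end{defi}

Negative association implies negative cylinder dependence.

\section{Main results}\label{sec:results}

\subsection{The optimal Bernstein inequality for $\ell_\infty$-independent vectors}\label{sec:Bernstein}

\begin{theorem}\label{thm:main}
Let $X$ be $k$-homogeneous, $\ell_\infty$-independent with parameter $D$, and spectrally independent with parameter $\eta\le D$ (one may always take $\eta=D$). Then for every $H\in\MS$ and $|s|\le1/(42DR)$,
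\begin{equation}\label{eq:mgf}
\E\tr\exp\big(H+s(Z-\E Z)\big)\le\tr\exp\big(H+14\eta s^2\Sigma\big).
\end{equation}
Consequently, for all $t>0$,
\begin{equation}\label{eq:main}
\p(\|Z-\E Z\|\ge t)\le2d\exp\Big(-\frac{t^2}{56\eta\sigma^2+84DRt}\Big).
\end{equation}
\end{theorem}

\begin{remark}
If $A_i\succeq0$, then $\Sigma\preceq R\,\E Z$. Take $H=s\E Z$ and $s=\pm\delta/(42DR)$ in \eqref{eq:mgf}, with $\delta\in[0,1]$. Markov's inequality bounds the probabilities of
\[
\lambda_{\max}(Z)\ge(1+\delta)\lambda_{\max}(\E Z)\quad\text{and}\quad\lambda_{\min}(Z)\le(1-\delta)\lambda_{\min}(\E Z)
\]
by $d\exp(-\delta^2\mu/(63DR))$, where $\mu$ is the corresponding eigenvalue of $\E Z$. Thus $D^2$ can be replaced by $D$ in both Chernoff bounds of \cite{KKS}.
\end{remark}

Under the two-sided assumptions homogeneity is not needed, and the variance parameter is exactly that of the independent case.

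\begin{cor}\label{cor:nonhom}
Let $X$ be two-sided $\ell_\infty$-independent with parameter $D$ and two-sided spectrally independent with parameter $\eta\le D$. Put $\sigma_*^2=\|\sum_ip_i(1-p_i)A_i^2\|$. Then for all $t>0$,
\[
\p(\|Z-\E Z\|\ge t)\le2d\exp\Big(-\frac{t^2}{56\eta\sigma_*^2+168DRt}\Big).
\]
\end{cor}

\begin{prop}\label{prop:sharp}
Let $D$ be a positive multiple of $4$ and let $u,v>0$. Suppose that for $d=1$ every homogeneous vector which is $\ell_\infty$-independent with parameter $D$ satisfies
\[
\p(|Z-\E Z|\ge t)\le2\exp\Big(-\frac{t^2}{u\sigma^2+vRt}\Big)
\]
for all coefficients and all $t>0$. Then $u\ge D$ and $v\ge D/3$.
\end{prop}

The examples in the proof have geometric tails in the limit, so no Bennett-type improvement of \eqref{eq:main} is possible either.

\begin{remark}
Homogeneity cannot be dropped from Theorem \ref{thm:main}. Let $X=0$ with probability $1/n$, and otherwise let $X$ be uniform on $\{0,1\}^n$. Every nonempty conditioning gives a product measure, and each row of $\I^\emptyset$ has $\ell_1$-norm $1$. So $D=1$. However, $Z=\sum_iX_i$ satisfies $\E Z=\sigma^2=(n-1)/2$ and $\p(Z=0)\ge1/n$.
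\end{remark}

\subsection{Comparison with sampling with replacement}\label{sec:replacement}

\begin{theorem}\label{thm:replacement}
Let $X$ be $k$-homogeneous and $\ell_\infty$-independent with parameter $D$. Put $m=1+\lfloor(k-1)/(48D)\rfloor$, so that $k/m\le96D$. Let $I_t,\varepsilon_t,\mathcal E_t$, $t\le m$, be independent, where $\p(I_t=i)=p_i/k$, the $\varepsilon_t$ are symmetric signs, and the $\mathcal E_t$ are standard exponential variables. Then
\[
X-p\ \cx\ \frac{12k}{m}\sum_{t=1}^m\varepsilon_t\mathcal E_t\,e_{I_t}.
\]
\end{theorem}

In particular, for vectors $x_i$ in any Banach space and any $r\ge1$,
\[
\Big(\E\Big\|\sum_i(X_i-p_i)x_i\Big\|^r\Big)^{1/r}\le\frac{12k}m\Big(\E\Big\|\sum_{t\le m}\varepsilon_t\mathcal E_tx_{I_t}\Big\|^r\Big)^{1/r}.
\]
Thus any moment estimate for independent sums can be applied to $Z$, including estimates without a dimensional factor.

\subsection{Spectral independence and negative dependence}\label{sec:spectral}

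\begin{theorem}\label{thm:spectral}
Let $X$ be homogeneous and spectrally independent with parameter $\eta$. Then
\begin{equation}\label{eq:scalar}
\log\E e^{\langle a,X-p\rangle}\le3\eta\sum_ip_ia_i^2\qquad\text{whenever }\|a\|_\infty\le\frac1{8\eta}.
\end{equation}
If the matrices $A_i$ commute, then for all $t>0$,
\[
\p(\|Z-\E Z\|\ge t)\le2d\exp\Big(-\frac{t^2}{\eta(12\sigma^2+16Rt)}\Big).
\]
\end{theorem}

No lower bound on the marginals is assumed, and by Proposition \ref{prop:sharp} the dependence on $\eta$ is optimal. Scalar Chernoff bounds for sufficiently strong high-dimensional expanders were obtained earlier by Dikstein and Hopkins \cite{DH}.

The next theorem passes from scalars to matrices. It requires neither homogeneity nor any assumption on conditional laws.

\begin{theorem}\label{thm:transfer}
Let $X$ be $w$-spread and suppose that for some $\kappa\ge1$,
\begin{equation}\label{eq:hyp}
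\log\E e^{\langle a,X-p\rangle}\le\kappa\sum_iw_ia_i^2\qquad\text{whenever }\|a\|_\infty\le1/\kappa.
\end{equation}
Let $N_i,N_i'$, $i\le n$, be independent Poisson variables with $\E N_i=\E N_i'=w_i/\kappa$. Then
\[
X-p\cx C\kappa(N-N').
\]
Consequently, with $\sigma_w^2=\|\sum_iw_iA_i^2\|$, for all $t>0$,
\begin{equation}\label{eq:transfer}
\p(\|Z-\E Z\|\ge t)\le2d\exp\Big(-\frac{t^2}{C\kappa(\sigma_w^2+Rt)}\Big).
\end{equation}
\end{theorem}

\begin{cor}\label{cor:spectral}
Let $X$ be $w$-spread. Suppose that it is either homogeneous and spectrally independent, or two-sided spectrally independent, with parameter $\eta$. Then the conclusions of Theorem \ref{thm:transfer} hold with $\kappa=8\eta$.
\end{cor}

The choice $w\equiv1$ is always allowed. Hence spectral independence alone gives a matrix Bernstein inequality with variance proxy $\eta\|\sum_iA_i^2\|$. If $X$ is $Kp$-spread, for instance if $\min_ip_i\ge1/K$, the proxy is at most $K\eta\sigma^2$. For a measure proportional to $\prod_i\lambda_i^{x_i}$ on a downward closed family, such as the hard-core or monomer-dimer model, one may take $w=\lambda$.

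\begin{cor}\label{cor:NA}
Let $X$ be negatively cylinder dependent, for example negatively associated. Then $X-p\cx C(N-N')$, where $N_i,N_i'$ are independent Poisson variables with mean $p_i(1-p_i)$. Moreover, with $\sigma_*^2$ as in Corollary \ref{cor:nonhom}, for all $t>0$,
\[
\p(\|Z-\E Z\|\ge t)\le2d\exp\Big(-\frac{t^2}{C(\sigma_*^2+Rt)}\Big).
\]
\end{cor}

We are not aware of an earlier inequality of this form under negative association alone.

\begin{remark}\label{re:open}
The natural final statement would be \eqref{eq:main} with $\eta$ in place of $D$, up to constants, for every homogeneous spectrally independent vector. The results above prove it in three cases:
\begin{itemize}
\item for $t\le\eta\sigma^2/(DR)$;
\item for commuting matrices;
\item for $Kp$-spread vectors with bounded $K$.
\end{itemize}
The Lorentzian case is in \cite{Er}. In general we can neither prove nor disprove it.
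\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary lemmas}
We use the Golden--Thompson inequality $\tr e^{A+B}\le\tr e^Ae^B$ and the fact that $\tr\exp$ is convex and monotone on $\MS$.

\begin{lemma}\label{le:tail}
Let $W$ be a random element of $\MS$ with $\E\tr e^{sW}\le de^{vs^2}$ for $|s|\le1/u$. Then $\p(\|W\|\ge t)\le2d\exp(-t^2/(4v+2ut))$.
\end{lemma}

\begin{proof}
Apply Markov's inequality to $\tr e^{\pm sW}$ with $s=t/(2v+ut)$, and note that $vs\le t/2$.
\end{proof}

Let $X$ be $k$-homogeneous. As in \cite{PePe,KKS,AK}, list its support in a uniformly random order $V_1,\dots,V_k$, and put
\[
\Lambda_j=\{V_1,\dots,V_j\},\qquad \F_j=\sigma(V_1,\dots,V_j),\qquad \I_j=\I^{\Lambda_j}.
\]
Each ordered $j$-tuple from the support is drawn with a probability that does not depend on $X$. Therefore, given $\F_j$, the law of $X$ is $\p^{\Lambda_j}$, and each of $V_{j+1},\dots,V_k$ has the law
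\[
q_j(i)=\frac{p_i^{\Lambda_j}}{k-j}\,\mathbf 1_{\{i\notin\Lambda_j\}}.
\]
By \eqref{eq:cov},
\begin{equation}\label{eq:sym}
q_j(v)\I_j(v,i)=\frac{\Cov^{\Lambda_j}(X_v,X_i)}{k-j}=q_j(i)\I_j(i,v).
\end{equation}
For a family $b=(b_i)_{i\le n}$ of vectors or matrices, write $q_jb=\sum_iq_j(i)b_i$ and $(\I_jb)_v=\sum_i\I_j(v,i)b_i$.

\begin{lemma}\label{le:sample}
Let $\beta\ge1$ and $m=1+\lfloor(k-1)/\beta\rfloor$. Then $m\le k\le2\beta m$. The martingale $M_j(b)=\E(\sum_{l\le m}b_{V_l}|\F_j)$ satisfies
\begin{equation}\label{eq:ends}
M_0(b)=\frac mk\sum_ip_ib_i,\qquad\E(M_m(b)|X)=\frac mk\sum_iX_ib_i .
\end{equation}
For $j<m$ there is $\theta_j\in[0,1/\beta]$ such that $M_{j+1}(b)-M_j(b)=(T_jb)_{V_{j+1}}$, where
\[
(T_jb)_v=(1-\theta_j)(b_v-q_jb)+\theta_j(\I_jb)_v .
\]
Moreover, for $j\le k-2$,
\begin{equation}\label{eq:q}
(k-j-1)(q_{j+1}b-q_jb)=(\I_jb)_{V_{j+1}}-(b_{V_{j+1}}-q_jb).
\end{equation}
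\end{lemma}

\begin{proof}
We have $k<\beta m+1\le2\beta m$, and \eqref{eq:ends} is immediate. Next,
\[
\E\Big(\sum_iX_ib_i\Big|\F_j\Big)=\sum_{l\le j}b_{V_l}+(k-j)q_jb .
\]
The increment of the left-hand side is $(\I_jb)_{V_{j+1}}$, which gives \eqref{eq:q}. Likewise $M_j(b)=\sum_{l\le j}b_{V_l}+(m-j)q_jb$. Its increment is
\[
b_{V_{j+1}}-q_jb+(m-j-1)(q_{j+1}b-q_jb),
\]
the last term being absent for $j=m-1$. Take $\theta_{m-1}=0$, and $\theta_j=\frac{m-j-1}{k-j-1}\le\frac{m-1}{k-1}\le\frac1\beta$ for $j<m-1$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:Bernstein}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $R=1$. Use Lemma \ref{le:sample} with $\beta=\eta$.

By \eqref{eq:sym} and spectral independence, $\I_j$ is a self-adjoint nonnegative operator on $L_2(q_j)$ of norm at most $\eta$. Since $\theta_j\le1/\eta$, it follows that
\begin{equation}\label{eq:T2}
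\|T_j\|_{L_2(q_j)\to L_2(q_j)}\le2 .
\end{equation}
Applied coordinatewise, this also holds for $\R^d$-valued functions. By $\ell_\infty$-independence, for matrix-valued $b$,
\begin{equation}\label{eq:Tinf}
\|(T_jb)_v\|\le\Big(2+\frac D\eta\Big)\max_i\|b_i\|\le\frac{3D}\eta\max_i\|b_i\| .
\end{equation}

Fix $|\lambda|\le\eta/(21D)\le1/21$, and define
\[
B_i=\lambda A_i+7\lambda^2A_i^2,\qquad G_j=H+M_j(B)-7\lambda^2\sum_{l\le j}A_{V_l}^2 .
\]
We claim that $\tr e^{G_j}$, $0\le j\le m$, is a supermartingale. Write $V=V_{j+1}$, $\E_j=\E(\cdot|\F_j)$, and
\[
Y=G_{j+1}-G_j=(T_jB)_V-7\lambda^2A_V^2 .
\]
Then $\E_jY=-7\lambda^2\E_jA_V^2$. For $x\in\R^d$ we have $|B_ix|\le\frac43|\lambda||A_ix|$. Hence \eqref{eq:Tinf} gives $Y\preceq\id$, while \eqref{eq:T2} and the triangle inequality give
\[
(\E_j|Yx|^2)^{1/2}\le\Big(\frac83|\lambda|+7\lambda^2\Big)(\E_j|A_Vx|^2)^{1/2}\le3|\lambda|(\E_j|A_Vx|^2)^{1/2}.
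\]
That is, $\E_jY^2\preceq9\lambda^2\E_jA_V^2$. As $e^y\le1+y+\frac34y^2$ for $y\le1$, we get
\[
\E_je^Y\preceq\id+\Big(\frac{27}4-7\Big)\lambda^2\E_jA_V^2\preceq\id .
\]
By the Golden--Thompson inequality, $\E_j\tr e^{G_{j+1}}\le\tr(e^{G_j}\E_je^Y)\le\tr e^{G_j}$. This proves the claim.

Now $G_m=H+\lambda\sum_{l\le m}A_{V_l}$. Jensen's inequality conditionally on $X$, together with \eqref{eq:ends}, yields
\[
\E\tr\exp\Big(H+\frac{\lambda m}kZ\Big)\le\E\tr e^{G_m}\le\tr e^{G_0}=\tr\exp\Big(H+\frac{\lambda m}k\E Z+\frac{7\lambda^2m}k\Sigma\Big).
\]
For $|s|\le1/(42D)$ we may take $\lambda=sk/m$, since $k/m\le2\eta$. Then $7\lambda^2m/k\le14\eta s^2$. Replacing $H$ by $H-s\E Z$ gives \eqref{eq:mgf}, and Lemma \ref{le:tail} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonhom}]
As in \cite{KKS,AK}, consider the $n$-homogeneous vector $\widetilde X=(X,\mathbf 1-X)$. Conditioning its coordinates to equal one amounts to a two-sided conditioning of $X$. Under such a conditioning,
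\[
|\E(X_j|X_i=x)-\E X_j|\le|\E(X_j|X_i=1)-\E(X_j|X_i=0)|,\qquad x\in\{0,1\},
\]
for nonconstant $X_i$. So $\widetilde X$ is $\ell_\infty$-independent with parameter $2D$. It is spectrally independent with parameter $\eta$, because
\[
(a-a')^2\Var X_i\le a^2\E X_i+a'^2\E(1-X_i).
\]
Apply Theorem \ref{thm:main} with the coefficient $(1-p_i)A_i$ at $X_i$ and $-p_iA_i$ at $1-X_i$. The resulting sum is $Z-\E Z$, and its variance parameter is $\sigma_*^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Write $D=4r$ and fix a positive integer $\alpha$. Let $\xi_1,\dots,\xi_N$ be conditionally independent Bernoulli variables whose common parameter has the $\mathrm{Beta}(\alpha,N)$ law. Given $j$ of them, of which $l$ equal one, any other equals one with probability $(\alpha+l)/(\alpha+N+j)$. So, under any conditioning, one variable influences each other variable by at most $1/N$, and $\xi$ is two-sided $\ell_\infty$-independent with parameter $2$.

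Repeat each coordinate $r$ times and homogenize as in the previous proof. The result is $\ell_\infty$-independent with parameter $4r$. With coefficients in $\{0,1\}$ we can realize $Z=r\sum_i\xi_i$, and then $R=1$.

As $N\to\infty$, we have $\sigma^2=\E Z\to r\alpha$. Also $Z/r$ converges in law to a Poisson variable $\Gamma_\alpha$ with a random $\mathrm{Gamma}(\alpha)$ parameter. This is a sum of $\alpha$ independent copies of $\Gamma_1$, where
\[
\p(\Gamma_1\ge j)=2^{-j},\qquad\E\Gamma_1=1,\qquad\Var\,\Gamma_1=2 .
\]
The hypothesis therefore implies
\[
\p(r|\Gamma_\alpha-\alpha|>t)\le2\exp\Big(-\frac{t^2}{ur\alpha+vt}\Big).
\]
Taking $\alpha=1$ and $t\to\infty$ gives $v\ge r/\log2\ge D/3$. Taking $t=xr\sqrt{2\alpha}$ and $\alpha\to\infty$ gives $\p(|g|>x)\le2e^{-2rx^2/u}$ for a standard Gaussian $g$. Letting $x\to\infty$, we get $u\ge4r$.
\end{proof}

\subsection{Proof of the result from Section \ref{sec:replacement}}
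In this subsection, absolute values of vectors and inequalities between them are taken coordinatewise. We use two consequences of convexity.
\begin{itemize}
\item[(a)] If $U_t\cx\xi$ and $a_t\ge0$, then $\sum_ta_tU_t\cx(\sum_ta_t)\xi$, whatever the joint law of the $U_t$.
\item[(b)] If $0\le a_t\le a_t'$, then $\sum_ta_t\varepsilon_tx_t\cx\sum_ta_t'\varepsilon_tx_t$ for fixed vectors $x_t$ and independent signs $\varepsilon_t$.
\end{itemize}

\begin{lemma}\label{le:point}
Let $\rho$ be a probability vector and $\ell>0$. Let $U$ be a centered random vector with $\|U\|_1\le\ell$ and $\E|U|\le\ell\rho$. Then $U\cx\ell\varepsilon e_J$, where $J\sim\rho$ and $\varepsilon$ is an independent sign.
\end{lemma}

\begin{proof}
Let $f$ be convex with $f(0)=0$. Then $f(U)\le\sum_i\frac{|U_i|}\ell f(\ell\,\mathrm{sgn}(U_i)e_i)$. Since $U_i$ is centered,
\[
\E f(U)\le\sum_i\frac{\E|U_i|}\ell\cdot\frac{f(\ell e_i)+f(-\ell e_i)}2 .
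\]
The last fraction is nonnegative, so we may replace $\E|U_i|/\ell$ by $\rho_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:replacement}]
Use Lemma \ref{le:sample} with $\beta=48D$ and $b_i=e_i$, and write $M_j=M_j(b)$. Put $\gamma=12D/k$, so that $\gamma(m-1)\le1/4$. The idea is to dominate the sample by a P\'olya urn of Blackwell--MacQueen type \cite{BMQ} with reinforcement $\gamma$.

\emph{Step 1: the urn.} By \eqref{eq:sym}, $\sum_vq_j(v)|\I_j(v,i)|\le Dq_j(i)$. Let $\Delta_{j+1}=q_{j+1}-q_j$. For $j\le m-2$ we have $k-j-1\ge k/2$ and $D+2\le3D$. So \eqref{eq:q} gives
\begin{equation}\label{eq:Delta}
\|\Delta_{j+1}\|_1\le\gamma/2,\qquad\E_j|\Delta_{j+1}|\le\gamma q_j/2 .
\end{equation}
We construct $\F_j$-measurable probability vectors $c_j$, $0\le j\le m-1$, with $c_0=q_0$. Setting
\[
\rho_j=\frac{c_0+\gamma(c_1+\dots+c_j)}{1+\gamma j},
\]
they will satisfy
\begin{equation}\label{eq:urn}
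q_j\le(1+\gamma j)\rho_j\le2\rho_j,\qquad\E_jc_{j+1}=\rho_j\quad(\text{the latter for }j\le m-2).
\end{equation}
Given $c_0,\dots,c_j$, put
\[
c_{j+1}=\frac{|\Delta_{j+1}|}\gamma+\Big(1-\frac{\|\Delta_{j+1}\|_1}\gamma\Big)\frac{\rho_j-\E_j|\Delta_{j+1}|/\gamma}{1-\E_j\|\Delta_{j+1}\|_1/\gamma}.
\]
By \eqref{eq:Delta} and $q_j\le2\rho_j$, this is a probability vector with conditional mean $\rho_j$. Also $q_{j+1}\le q_j+\gamma c_{j+1}$, which continues the induction.

The increment $U_{j+1}=M_{j+1}-M_j$ satisfies $\|U_{j+1}\|_1\le2+\theta_jD\le3$ and $\E_j|U_{j+1}|\le3q_j\le6\rho_j$. By Lemma \ref{le:point}, conditionally on $\F_j$,
\begin{equation}\label{eq:incr}
U_{j+1}\cx\xi_j:=6\varepsilon e_J,\qquad J\sim\rho_j .
\end{equation}

\emph{Step 2: backward replacement.} Independently of everything else, each $t\in[m]$ chooses a parent $\pi(t)\in\{0,\dots,t-1\}$. The choices are independent, with probabilities proportional to $1$ for the value $0$ and to $\gamma$ for each other value. This defines a forest on $[m]$ whose roots are the vertices with $\pi(t)=0$. Let $n_t$ be the number of descendants of $t$, including $t$. It depends only on $\pi(t+1),\dots,\pi(m)$.

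Using fresh independent uniform variables $u_t$, draw $J_t$ from $c_{\pi(t)}$. Take fresh signs $\varepsilon_t$, and define
\[
W_j=M_j-M_0+6\sum_{t>j,\ \pi(t)\le j}n_t\varepsilon_te_{J_t},\qquad0\le j\le m .
\]
We claim that $W_{j+1}\cx W_j$. Condition on $\F_j$, on all $\pi(t)$ with $t>j+1$, and on $(u_t,\varepsilon_t)$ for those $t>j+1$ with $\pi(t)\le j$. This fixes all $n_t$ with $t\ge j+1$, as well as a vector $y$ such that
\[
W_j=y+6n_{j+1}\varepsilon_{j+1}e_{J_{j+1}},\qquad W_{j+1}=y+U_{j+1}+6\sum_{t:\,\pi(t)=j+1}n_t\varepsilon_te_{J_t}.
\]
It leaves $V_{j+1}$ with the law $q_j$.

Averaging over $\pi(j+1)$ shows that $J_{j+1}$ has the law $\rho_j$. If $\pi(t)=j+1$, then $J_t$ has the law $\E_jc_{j+1}=\rho_j$. Finally, $n_{j+1}=1+\sum_{\pi(t)=j+1}n_t$. Hence \eqref{eq:incr} and (a) give $W_{j+1}-y\cx n_{j+1}\xi_j$, and the right-hand side has the conditional law of $W_j-y$. This proves the claim.

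Put $N_t=n_t\mathbf 1_{\{\pi(t)=0\}}$. Since $c_0=p/k$, we have shown that
\begin{equation}\label{eq:forest}
M_m-M_0=W_m\cx W_0\sim6\sum_{t\le m}N_t\varepsilon_te_{I_t},
\end{equation}
where the $I_t$ and $\varepsilon_t$ are independent of the forest.

\emph{Step 3: sizes of the trees.} Condition on the trees whose roots are smaller than $t$. The parents of the remaining vertices are then independent, each conditioned to avoid those trees. The value $0$ is still allowed, so each nonzero value has probability at most $\gamma$.

Suppose that $N_t>r$ for an integer $r\ge0$. Then $t$ and the next $r$ smallest vertices of its tree form a subtree, and the $i$-th of these $r$ vertices has at most $i$ possible parents. Thus
\[
\p(N_t>r\,|\,N_1,\dots,N_{t-1})\le\binom{m-1}rr!\,\gamma^r\le4^{-r}\le\p(\lceil\mathcal E_t\rceil>r).
\]
By successive quantile couplings we may assume that $N_t\le1+\mathcal E_t$ for all $t$.

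Let $S=\sum_t\varepsilon_t\mathcal E_te_{I_t}$. Jensen's inequality gives $\sum_t\varepsilon_te_{I_t}\cx S$. By \eqref{eq:forest}, (b) and (a), we obtain $M_m-M_0\cx12S$. It remains to note that $X-p=\frac km\E(M_m-M_0|X)$ by \eqref{eq:ends}.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:spectral}}
We first show that spectral independence survives small external fields. The computation is a version of Oppenheim's trickle-down argument \cite{Op}. Continuous forms of that argument appear in \cite{AKV,CCYZ}.

\begin{lemma}\label{le:tilt}
Let $X$ be spectrally independent with parameter $\eta$, and let $z\in[1,1+0.29/\eta]^n$. Let $\p_z$ be the law with density proportional to $\prod_iz_i^{X_i}$. Then for all $y\in\R^n$,
\[
\Var_z\langle y,X\rangle\le3\eta\sum_iy_i^2\,\E_zX_i .
\]
\end{lemma}

\begin{proof}
Let $g(x)=\E\prod_ix_i^{X_i}$, $b=z-\mathbf 1$, and $\ell(t)=\eta/(1-t/3)$. Note that $\ell'=\ell^2/(3\eta)$. For an admissible $\Lambda$ put $h=\partial_\Lambda g$, and denote its further partial derivatives by subscripts. For $t\in[0,1]$, evaluate all polynomials at $\mathbf 1+tb$ and define
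\[
\Phi_\Lambda(t,y)=\ell(t)\sum_ih_iy_i^2-\sum_{i,j}h_{ij}y_iy_j+\frac{(\sum_ih_iy_i)^2}h .
\]
This quadratic form involves only the coordinates in
\[
E_\Lambda=\{i\notin\Lambda\colon\Lambda\cup\{i\}\text{ is admissible}\},
\]
which are those with $h_i>0$. For $y$ supported on $E_\Lambda$,
\[
\Phi_\Lambda(0,y)=h\Big((\eta+1)\sum_ip_i^\Lambda y_i^2-\Var^\Lambda\langle y,X\rangle\Big).
\]
So at $t=0$ every $\Phi_\Lambda$ is positive definite on $\R^{E_\Lambda}$. We claim that this remains true for all $t\le1$.

Otherwise, let $t>0$ be the first time at which it fails. At this time all the forms are nonnegative, and $\Phi_\Lambda(t,y)=0$ for some $\Lambda$ and some nonzero $y\in\R^{E_\Lambda}$. Put $\mu=\sum_ih_iy_i/h$. Since $y$ lies in the kernel of the form,
\[
\sum_ih_{iv}y_i-\mu h_v=\ell h_vy_v\qquad(v\in E_\Lambda).
\]
Differentiating in $t$ and completing the square, we obtain
\begin{align*}
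\partial_t\Phi_\Lambda(t,y)
&=\ell'\sum_ih_iy_i^2+\sum_{v\in E_\Lambda}b_v\Big(\ell\sum_ih_{iv}y_i^2-\sum_{i,j}h_{ijv}y_iy_j+2\mu\sum_ih_{iv}y_i-\mu^2h_v\Big)\\
&=\ell'\sum_ih_iy_i^2+\sum_{v\in E_\Lambda}b_v\Big(\Phi_{\Lambda\cup\{v\}}(t,y)-\frac{(\sum_ih_{iv}y_i-\mu h_v)^2}{h_v}\Big)\\
&\ge\Big(\frac1{3\eta}-\frac{0.29}\eta\Big)\ell^2\sum_ih_iy_i^2>0 .
\end{align*}
This is impossible, because $\Phi_\Lambda(\cdot,y)$ is positive before time $t$. The claim follows.

Finally, $\E_zX_i=z_ig_i(z)/g(z)$, and $\E_zX_iX_j=z_iz_jg_{ij}(z)/g(z)$ for $i\ne j$. The inequality $\Phi_\emptyset(1,(z_iy_i)_i)\ge0$ therefore reads
\[
\Var_z\langle y,X\rangle\le\sum_i(1+\ell(1)z_i)y_i^2\,\E_zX_i .
\]
It remains to observe that $1+\ell(1)z_i\le1+1.5\cdot1.29\,\eta\le3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
For $s\in[0,1]$ let $\p_s$ have density proportional to $e^{s\langle a,X\rangle}$. By homogeneity, $\p_s=\p_z$ with $z_i=e^{s(a_i+\|a\|_\infty)}$. Since
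\[
1\le z_i\le e^{1/(4\eta)}\le1+0.29/\eta,
\]
Lemma \ref{le:tilt} applies. Put
\[
\psi(s)=\log\E e^{s\langle a,X-p\rangle},\qquad v(s)=\sum_ia_i^2\,\E_sX_i .
\]
The lemma gives $\psi''\le3\eta v$. Together with the Cauchy--Schwarz inequality, it also gives
\[
v'=\Cov_s\Big(\sum_ia_iX_i,\sum_ia_i^2X_i\Big)\le3\eta\|a\|_\infty v\le\tfrac38v .
\]
As $\psi(0)=\psi'(0)=0$, we get $\psi(1)\le\frac32e^{3/8}\eta v(0)\le3\eta v(0)$. This is \eqref{eq:scalar}.

Commuting symmetric matrices can be diagonalized simultaneously. Summing \eqref{eq:scalar} over the diagonal entries gives $\E\tr e^{s(Z-\E Z)}\le de^{3\eta s^2\sigma^2}$ for $|s|\le1/(8\eta R)$. Now apply Lemma \ref{le:tail}.
\end{proof}

Theorem \ref{thm:transfer} rests on three known results. Below, $\gamma_1$ and $\gamma_2$ are Talagrand's functionals, and $\delta\in\{0,1\}^M$ has independent coordinates of mean $q\in(0,1/2]$.

\begin{itemize}
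\item[(T1)] \emph{Decomposition of selector processes} (\cite[Theorem 11.12.1]{Ta}, building on Bednorz and Martynek \cite{BM}). For finite $T\subset\R^M$ put $S(T)=\E\max_{t\in T}|\langle t,\delta-\E\delta\rangle|$. Then $T\subseteq T_1+T_2$, where
\[
\sqrt q\,\gamma_2(T_1,\|\cdot\|_2)+\gamma_1(T_1,\|\cdot\|_\infty)+\E\sup_{t\in T_2}\sum_i|t_i|\delta_i\le LS(T).
\]
\item[(T2)] \emph{Generic chaining} (\cite[Section 4.5]{Ta}). Suppose that a centered process satisfies
\[
\p(|Y_s-Y_t|\ge u)\le2\exp\Big(-\min\Big(\frac{u^2}{d_2(s,t)^2},\frac u{d_1(s,t)}\Big)\Big)
\]
for two distances $d_1,d_2$ on $T$. Then $\E\sup_{t\in T}Y_t\le L(\gamma_2(T,d_2)+\gamma_1(T,d_1))$.
\item[(T3)] \emph{Positive selector processes} (Park and Pham \cite[Theorem 1.2]{PP}). Let $\phi\not\equiv0$ be a maximum of finitely many linear forms with nonnegative coefficients. There is a family $\mathcal G$ of subsets of $[M]$ with $\sum_{G\in\mathcal G}q^{|G|}\le1/2$ such that the support of every $x\in\{0,1\}^M$ with $\phi(x)\ge L\E\phi(\delta)$ contains a member of $\mathcal G$.
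\end{itemize}

\begin{lemma}\label{le:selector}
Let $\xi\in\{0,1\}^M$ be $(q,\dots,q)$-spread. Suppose that $\log\E e^{\langle a,\xi-\E\xi\rangle}\le3q\|a\|_2^2$ whenever $\|a\|_\infty\le1$. Then $\E\max_{t\in T}\langle t,\xi-\E\xi\rangle\le CS(T)$ for every finite $T\subset\R^M$.
\end{lemma}

\begin{proof}
Let $\phi$ be as in (T3). For $r$ independent copies of $\xi$, their concatenation is again spread, and $\sum_{l\le r}\phi(x^{(l)})$ is again a maximum of linear forms with nonnegative coefficients. By (T3) and a union bound,
\[
\p\Big(\frac1r\sum_{l\le r}\phi(\xi^{(l)})\ge L\E\phi(\delta)\Big)\le\frac12 .
\]
The law of large numbers yields $\E\phi(\xi)\le L\E\phi(\delta)$.

Now decompose $T$ as in (T1). By Markov's inequality, the process $\langle t,\xi-\E\xi\rangle$ satisfies the assumption of (T2), with $d_2$ induced by $\sqrt{12q}\,\|\cdot\|_2$ and $d_1$ by $2\|\cdot\|_\infty$. So its expected supremum over $T_1$ is at most $CS(T)$.

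We may assume that $T_2$ is finite. Put $\phi(x)=\max_{t\in T_2}\sum_i|t_i|x_i$. Then
\[
\E\max_{t\in T_2}\langle t,\xi-\E\xi\rangle\le\E\phi(\xi)+\phi(\E\xi)\le2\E\phi(\xi)\le2L\E\phi(\delta)\le CS(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Note that $p\le w$. Deleting coordinates which vanish identically, we may assume that all $w_i>0$.

\emph{Step 1: maxima of linear forms.} Let $\theta=1/(2\kappa)$, $q\in(0,1/2]$, and $m_i=\lceil\theta w_i/q\rceil$. Replace coordinate $i$ by $m_i$ clones $(i,1),\dots,(i,m_i)$. Given $X$, independently for each $i$ with $X_i=1$, select with probability $\theta$ one uniformly random clone of $i$. Let $\xi$ be the indicator vector of the selected clones. Since $\theta w_i/m_i\le q$, the vector $\xi$ is $(q,\dots,q)$-spread.

Let $\|a\|_\infty\le1$. Denote by $\bar a_i$, $\alpha_i$ and $\beta_i$ the averages over $j\le m_i$ of $a_{ij}$, $a_{ij}^2$ and $e^{a_{ij}}-1$, respectively. Then
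\[
\beta_i-\bar a_i\le\alpha_i,\qquad\beta_i^2\le4\alpha_i,\qquad|\theta\beta_i|\le1/\kappa .
\]
Moreover $\E e^{\langle a,\xi\rangle}=\E\prod_i(1+\theta\beta_iX_i)\le\E e^{\theta\langle\beta,X\rangle}$. Hence \eqref{eq:hyp} gives
\[
\log\E e^{\langle a,\xi-\E\xi\rangle}\le\theta\sum_ip_i(\beta_i-\bar a_i)+\kappa\theta^2\sum_iw_i\beta_i^2\le3\theta\sum_iw_i\alpha_i\le3q\|a\|_2^2 .
\]

Let $T\subset\R^n$ be finite with $0\in T$, and lift it to the clones by $t_{ij}=t_i$. We have $\E(\sum_j\xi_{ij}|X)=\theta X_i$. Jensen's inequality and Lemma \ref{le:selector} give
\[
\theta\,\E\max_{t\in T}\langle t,X-p\rangle\le C\,\E\max_{t\in T}|\langle t,B-\E B\rangle|,
\]
where the $B_i\sim\mathrm{Bin}(m_i,q)$ are independent.

As $q\to0$, the variable $B_i$ converges in law, with bounded second moment, to a Poisson variable of mean $w_i/(2\kappa)$. By Jensen's inequality, the limit of the right-hand side is at most $C\E\max_T|\langle t,N-N'\rangle|$. By symmetry and $0\in T$, this is at most $2C\E\max_T\langle t,N-N'\rangle$. Thus, with $Y=4C\kappa(N-N')$,
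\begin{equation}\label{eq:sup}
\E\max_{t\in T}\langle t,X-p\rangle\le\E\max_{t\in T}\langle t,Y\rangle .
\end{equation}
Both vectors are centered, so the condition $0\in T$ can be removed by a translation.

\emph{Step 2: convex functions.} We use the tensorization idea of Liu \cite{Liu} and van Handel \cite{vH}. By monotone convergence it suffices to consider $f(x)=\max_{t\in T}(\langle t,x\rangle-b_t)$ with $T$ finite. Let $\tau$ be a maximizer at $x=X-p$. For $\epsilon>0$ put
\[
T_r=\Big\{(t_1,\dots,t_r)\in T^r\colon\sum_lb_{t_l}\le r(\E b_\tau+\epsilon)\Big\}.
\]
The hypotheses of the theorem pass to concatenations of independent copies of $X$, so \eqref{eq:sup} gives
\[
\frac1r\,\E\max_{T_r}\sum_l\langle t_l,X^{(l)}-p\rangle\le\frac1r\,\E\max_{T_r}\sum_l\langle t_l,Y^{(l)}\rangle\le\E f(Y)+\E b_\tau+\epsilon .
\]
With probability tending to one, $(\tau^{(1)},\dots,\tau^{(r)})\in T_r$. All the summands on the left are uniformly bounded, so the lower limit of the left-hand side is at least $\E\langle\tau,X-p\rangle$. Therefore $\E f(X-p)\le\E f(Y)+\epsilon$, and so $X-p\cx Y$.

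\emph{Step 3: matrices.} Write $Y=c(N-N')$. We use the convexity of $\tr\exp$, and then the subadditivity of matrix cumulant generating functions for independent summands \cite[Lemma 3.4]{Tr}. For $|s|\le1/(cR)$ they give
\[
\E\tr e^{s(Z-\E Z)}\le\tr\exp\Big(\sum_i\frac{2w_i}\kappa\big(\cosh(csA_i)-\id\big)\Big)\le d\exp\Big(\frac{2c^2}\kappa s^2\sigma_w^2\Big).
\]
Since $c=4C\kappa$, Lemma \ref{le:tail} yields \eqref{eq:transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectral}]
Since $p\le w$, the bound \eqref{eq:scalar} implies \eqref{eq:hyp} with $\kappa=8\eta$. In the two-sided case, apply \eqref{eq:scalar} to $(X,\mathbf 1-X)$ with zero coefficients on the second block. That vector is spectrally independent by the proof of Corollary \ref{cor:nonhom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NA}]
We start with an observation from \cite{PS}. If $a\ge0$, expand $\prod_i(1+(e^{a_i}-1)X_i)$ to get
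\[
\E e^{\langle a,X\rangle}\le\prod_i\E e^{a_iX_i}.
\]
For $a\le0$ the same inequality follows by expanding in the variables $1-X_i$. Also $\log\E e^{x(X_i-p_i)}\le p_ix^2$ for $|x|\le1$. Split $a$ into its positive and negative parts and use the Cauchy--Schwarz inequality. This gives \eqref{eq:hyp} with $w=p$ and $\kappa=2$. The same argument applies to $\mathbf 1-X$.

Let $I=\{i\colon p_i\le1/2\}$. Apply Theorem \ref{thm:transfer} to $(X_i)_{i\in I}$ and to $(1-X_i)_{i\notin I}$. The Poisson means are
\[
\min(p_i,1-p_i)/2\le p_i(1-p_i).
\]
Adding independent centered terms increases a vector in the convex order. So the restrictions of $X-p$ to $I$ and to its complement, extended by zeros, are both dominated by $C(N-N')$, with $N,N'$ as in the statement. By convexity, $X-p\cx2C(N-N')$. The tail estimate follows as in Step 3 above.
\end{proof}

\end{document}
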